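\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\pa}{\partial}
\newcommand{\bpa}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\scri}{\mathscr I^+}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\CI}{\mathcal C^\infty}
\newcommand{\Vb}{\mathcal V_{\mathrm b}}
\newcommand{\Hb}{H_{\mathrm b}}
\newcommand{\Ric}{\operatorname{Ric}}
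\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\extcup}{\mathbin{\overline\cup}}

\begin{document}

\title[A short proof of stability and polyhomogeneity]{A short proof of the stability of Minkowski space and the polyhomogeneity of the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Hintz and Vasy that small, asymptotically Schwarzschildean vacuum data on $\R^3$ have a future complete development whose metric is conormal on a manifold with corners, and polyhomogeneous if the data are. Global existence follows from one weighted energy inequality, applied twice, and Hardy's inequality. All asymptotics are derived afterwards from the flat wave equation. At timelike infinity, Newton's interpolation formula takes the place of resonance theory.
\end{abstract}

\maketitle

\section{Introduction}

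We give a new proof of the main theorem of Hintz and Vasy \cite{HV} on the stability of $(3+1)$-dimensional Minkowski space and the asymptotic expansion of the metric at spacelike, null, and timelike infinity. From the theory of the Einstein equation we take only local solvability and the coordinate formula for the Ricci tensor.

Let $\eta=-dt^2+dx^2$ be the Minkowski metric on $\R_t\times\R^3_x$, and let $r=|x|$, $\omega=x/r$. A \emph{vacuum initial data set} on $\R^3$ consists of a Riemannian metric $\gamma$ and a symmetric 2-tensor $K$ with
\[
 R_\gamma+(\tr_\gamma K)^2-|K|_\gamma^2=0,\qquad \operatorname{div}_\gamma K=d\tr_\gamma K.
\]
Fix $\chi_0\in\CI(\R;[0,1])$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. We compare $\gamma$ with the Schwarzschild data of mass $m$, glued to the Euclidean metric near the origin, by setting
\begin{gather*}
 \tilde\gamma=\gamma-dx^2-\chi_0(r)\frac{2m}{r-2m}\,dr^2,\\
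 d_k=|m|+\sum_{|\alpha|\le k+1}\|\la r\ra^{b_0-\frac12+|\alpha|}\pa^\alpha\tilde\gamma\|_{L^2}+\sum_{|\alpha|\le k}\|\la r\ra^{b_0+\frac12+|\alpha|}\pa^\alpha K\|_{L^2}.
\end{gather*}
The solution is described on a compactification $M$ of $\{t\ge0\}$, defined in \S\ref{SsM}. This is a manifold with corners with interior $\{t>0\}$. Its boundary hypersurfaces are the closure $\Sigma$ of $\{t=0\}$, spacelike infinity $I^0$, null infinity $\scri$, and timelike infinity $I^+$. Tensors are always identified with their components in the coordinates $(t,x)$.

\begin{thm}[{\cite[Theorem~1.1]{HV}}]\label{ThmMain}
For every $b_0>0$ there is $\eps_0>0$ with the following property. Let $(\gamma,K)$ be a smooth vacuum initial data set with $d_7<\eps_0$ and $d_k<\infty$ for all $k$. Then there is a smooth Lorentzian metric $g$ on $\{t\ge0\}$ with $\Ric(g)=0$ which induces $(\gamma,K)$ on $\{t=0\}$, and:
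\begin{enumerate}
\item $g$ is the future development of the data, and is future causally geodesically complete;
\item $g$ is conormal on $M$, and $|g-\eta|\lesssim(1+t+r)^{-1+\eps}$ for all $\eps>0$;
\item for fixed $m$, $g$ depends continuously on $(\tilde\gamma,K)$, in the sense of \S\ref{SsCts};
\item if $(\la r\ra\tilde\gamma,\la r\ra^2K)$ is polyhomogeneous at infinity with index set $\cE$, then $g$ is polyhomogeneous on $M$, with index sets given in terms of $\cE$ by Theorem~\ref{ThmPhg}.
\end{enumerate}
\end{thm}

In \cite{HV}, smallness is required of $d_{26}$.

The stability of Minkowski space for asymptotically flat data is due to Christodoulou and Klainerman \cite{CK}; Friedrich \cite{Fr} had treated hyperboloidal data. Lindblad and Rodnianski \cite{LR1,LR2} found the weak null condition and a proof in wave coordinates. Lindblad \cite{Li} obtained the leading asymptotics using coordinates adapted to the Schwarzschild light cones; see also Kauffman--Lindblad \cite{KL}. Much weaker decay of the data is allowed by Bieri \cite{BZ}, by Shen \cite{Sh1}, and by Luk, Oh, and Warnick \cite{LOW}, whose recent streamlined proof couples the Teukolsky equation to transport equations for the geometry. See \cite{Sh2} for a survey. The theorems just listed do not give full expansions. Hintz \cite{Hi} simplified the existence part of \cite{HV} in the exterior region, and Kadar and Kehrberger \cite{KK} proved polyhomogeneity in a neighborhood of spacelike infinity which reaches past and future null infinity. We know of no proof of all of Theorem~\ref{ThmMain} other than that of \cite{HV}.

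\subsection{Aspects of the proof}

Like \cite{HV}, we write $g=g_m+h$, where $g_m$ is the Schwarzschild metric near $I^0\cup\scri$, and we use the wave map gauge relative to $g_m$. Let $u=t-r$ and $V_\pm=\pa_t\pm\pa_r$. Two parts of $h$ behave better than $h$ near $\scri$. The first, $p$, contains all null frame components except $h(V_-,V_-)$. The second, $G$, contains $h(V_+,V_+)$, the spherical part of $h(V_+,\cdot)$, and the spherical trace of $h$.

We measure $h$, $p$, and $G$ in spacetime $L^2$ norms corresponding to the decay rates $r^{-1+3\delta}$, $r^{-1+\delta}$, and $r^{-1-3\delta}$ at $\scri$, with $\delta>0$ fixed. If $E$ is the sum of the three norms and $d$ is the size of the data, we show that
\begin{equation}\label{EqIdea}
 \|h\|\lesssim d+E^2,\qquad \|p\|+\|G\|\lesssim d+E^2+\|h\|.
\end{equation}
The first estimate is for all Cartesian components of $h$ at once, so no frame is differentiated and no large linear term appears. The linear term in the second estimate is then already controlled. Moreover, every nonlinear term decays by a power of $t+r$ faster than is needed. Thus \eqref{EqIdea} proves global existence and, in the same way, conormality. In contrast to \cite{LR2}, the bootstrap involves no sharp pointwise bound and no integration along outgoing characteristics. In contrast to \cite{HV,Hi}, there is no constraint damping and no Nash--Moser iteration, and the structure of the equation is read off from a few lines of matrix algebra.

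Once $h$ is known to be conormal, a loss of derivatives is harmless, and we regard the Einstein equation as a flat wave equation with a source. At $I^+$, where \cite{HV} uses microlocal Fredholm theory and resonances, we use the identity \eqref{EqNewton}. It says that a suitable polynomial in the scaling vector field turns the source into a sum of time derivatives, and each time derivative gains one order of decay at $I^+$.

Many ingredients are borrowed. The compactification, the gauge, the spacetime norms with their loss of half an order at $\scri$, and the use of different weights for different components come from \cite{HV}. So do the commutation with scaling at $I^0$ and the transport equations at $\scri$. Related hierarchies of energies appear in work of Huneau \cite{Hu}, Keir \cite{Ke}, and Ghanem \cite{Gh}. The null structure and the use of the gauge condition to estimate $G$ are from \cite{LR1,LR2}. We use Klainerman's vector fields \cite{Kl}, Alinhac's ghost weight \cite{Al}, and John's positivity argument \cite{Jo}. Testing with products of shifted radial vector fields is used in this setting by Baskin, Vasy, and Wunsch \cite{BVW}. Deriving late time behavior from expansions at $\scri$, and by time integration, is familiar from \cite{AAG,LO}. What we add is the arrangement \eqref{EqIdea}, and the reduction of the expansion at $I^+$ to \eqref{EqNewton}.

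\subsection{Asymptotics of the metric components}

The proof also gives the refined description of \cite[Theorem~1.8]{HV}. Let $\rho_0,\rho_I,\rho_+$ be defining functions of $I^0,\scri,I^+$, let $\rho$ be their product, and write $\cH^{a_0,a_I,a_+}=\rho_0^{a_0}\rho_I^{a_I}\rho_+^{a_+}\Hb^\infty(M)$; see \S\ref{SsF}. Throughout,
\[
 b=\min(b_0,1),\qquad \hat\phi=\rho^{-1}\phi,\qquad \cX=\cH^{b_0,-0,-0},\qquad \cX'=\cH^{b_0,b-0,-0}.
\]

\begin{thm}\label{ThmDetail}
The metric $g=g_m+h$ of Theorem~\ref{ThmMain} is in wave map gauge relative to $g_m$, and $\hat h\in\cX$. Near $\scri$,
\[
 \hat G\in\cX',\qquad \hat p-p^{(0)}\in\cX',\qquad \hat h-h^{(1)}\log\rho_I-h^{(0)}\in\cX',
\]
where $p^{(0)},h^{(0)},h^{(1)}\in\rho_0^{b_0}\rho_+^{-0}\Hb^\infty(\scri)$. Near $I^+$, we have $\hat h-h^+\in\rho_+^b\cX$, where $h^+\in\rho_I^{-0}\Hb^\infty(I^+)$.
\end{thm}

We do not revisit the other results of \cite{HV}, which concern the Bondi mass and the gauge-fixed equation for data violating the constraints.

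\subsection{Outline of the paper}

We set up the spaces in \S\ref{SCpt} and the equation in \S\ref{SEin}, and prove the linear estimates in \S\ref{SBg}. Global existence and completeness are proved in \S\ref{SPf}. Parts (2) and (3) of Theorem~\ref{ThmMain} and Theorem~\ref{ThmDetail} follow in \S\ref{SAs}, and part (4) in \S\ref{SPhg}.

\section{Compactification}\label{SCpt}

\subsection{Analytic structure}\label{SsM}

Blow up the radial compactification of $\R^4$ at the boundary sphere of the future light cone, and let $M$ be the closure of $\{t\ge0\}$. Coordinates near the interiors of $I^0$ and $I^+$ are $(1/r,t/r,\omega)$ and $(1/t,x/t)$. A neighborhood of $\scri$ is $[0,\eps)_{\la u\ra/r}\times\overline\R_u\times\mathbb S^2_\omega$, where $1/|u|$ is a coordinate at the ends of $\overline\R$.

Put $\sigma=\rho_0\rho_+$, so that $\rho=\sigma\rho_I$, and put $\tau=2t+\la r\ra$. With $u_\pm=\max(\pm u,0)$,
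\[
 \rho_0\sim(1+u_-)^{-1},\qquad\rho_+\sim(1+u_+)^{-1},\qquad\sigma\sim\la u\ra^{-1},\qquad\rho\sim\tau^{-1}.
\]
We choose the smooth defining functions as follows. Near $\scri$, we take $\rho=1/r$, and $\rho_0,\rho_+$ are functions of $u$. Near $I^0$, the functions $\rho,\rho_0$ are homogeneous of degree $-1$ and $\rho_+=1$. Near $I^+$ the same holds with $\rho_0,\rho_+$ interchanged. The vector fields
\[
 S=t\pa_t+r\pa_r,\qquad D=r(\pa_t+\pa_r)=S-u\pa_t
\]
commute, and $D$ commutes with $u$ and $\pa_t$. We label the faces $I^0,\scri,I^+$ by $Y=0,I,+$, and set $D_0=D_+=S$, $D_I=D$. Each face then has a collar neighborhood in which $D_Y=-\rho_Y\pa_{\rho_Y}$, and $D_Y$ annihilates the other two defining functions there.

The letter $Z$ denotes a coordinate translation, rotation, or boost, or $S$, and $Z^I$ is a product of $|I|$ such vector fields. We write $|\phi|_k=\sum_{|I|\le k}|Z^I\phi|$. The $Z$ span a Lie algebra in which the translations form an ideal. They commute with $\Box=-\pa_t^2+\Delta_x$, except that $\Box S=(S+2)\Box$. Over $\CI(M)$ they span the space $\Vb$ of smooth vector fields tangent to $I^0$, $\scri$, and $I^+$. Indeed, near $\scri$ this space is spanned by $\pa_t$, $u\pa_t$, $D$, and rotations, and $S+t\pa_r+r\pa_t=(2+u/r)D$.

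The cutoff $\chi=\chi_0(r/2)\chi_0(r/(2|u|))$ equals $1$ near $\scri$ and is supported in $\{r\ge2,\ |u|\le r/2\}$. Where $\chi\ne1$, we have $\rho_I\sim1$. Define the null covector $\ell$ and the \emph{good derivatives} $\bpa$ by
\[
 \ell=\chi\,du,\qquad \pa_\mu=\ell_\mu\pa_t+\bpa_\mu.
\]
Where $\chi=1$, we have $\bpa_t=0$ and $\bpa_i=\pa_i+\omega_i\pa_t$. Consequently
\begin{equation}\label{EqGood}
 \pa_\mu\in\sigma\Vb,\qquad\bpa_\mu\in\rho\Vb,\qquad\rho|Z\phi|\lesssim|\bpa\phi|+\rho_I|\pa\phi|,\qquad\pa^\alpha\ell\in\rho^{|\alpha|}\CI(M).
\end{equation}
For the third statement, write $Z=Z^\mu\bpa_\mu+\chi(Zu)\pa_t$ and use $|Z^\mu|\lesssim\tau$ and $|Zu|\lesssim\la u\ra$. Finally, near $\scri$, where $\hat\phi=r\phi$, we have
\begin{equation}\label{EqBoxScri}
 r^2\Box\phi=-2\pa_tD\hat\phi+r^{-1}(D^2-D+\Delta_{\mathbb S^2})\hat\phi.
\end{equation}

\subsection{Function spaces}\label{SsF}

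We use the b-density $d\mu=\rho^3\sigma\,dt\,dx$, for which $\rho^\eps\in L^2$ when $\eps>0$. For a weight $w=\rho_0^{a_0}\rho_I^{a_I}\rho_+^{a_+}$, the space $\cH^{a_0,a_I,a_+}$ consists of the functions $\phi$ with $|\phi|_k/w\in L^2(d\mu)$ for all $k$. An exponent $a-0$ denotes the intersection over all exponents less than $a$. Spaces on the boundary hypersurfaces are defined in the same way.

On the compact domains $\Omega_T=\{t\ge0,\ \tau\le T\}$, $T\ge2$, we write
\[
 \|\phi\|_w=\|\phi/w\|_{L^2(\Omega_T,d\mu)},\qquad\|\phi\|_\Sigma=\|\la r\ra^{a_0-3/2}\phi\|_{L^2(\Sigma\cap\Omega_T,dx)}.
\]
Uniformly in $T$,
\begin{equation}\label{EqSob}
 \sup_{\Omega_T}|\phi|/w\lesssim\big\||\phi|_3\big\|_w.
\end{equation}
This is the Sobolev inequality on unit balls in the coordinates $(\log r,\operatorname{arsinh}u,\omega)$ near $\scri$, and on rescaled balls of radius $\sim\tau$ elsewhere. The cone condition holds uniformly. In the first case $\{\tau=T\}$ is a uniformly Lipschitz graph, and in the second we use that $\Omega_T$ is convex, with inradius and diameter $\sim T$.

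It follows that exponents add under multiplication, and that
\[
 \cA:=\cH^{-0,-0,-0}=\{\phi:\ |\phi|_k\lesssim\rho^{-\eps}\text{ for all }k\text{ and all }\eps>0\}
\]
is an algebra.

\begin{lemma}\label{LemmaODE}
Let $v\in\cA$, $N\ge0$, and suppose that $(D_Y+z)v\in\rho_Y^N\cA$ near $Y$. If $\operatorname{Re}z\ge N$, then $v\in\rho_Y^N\cA$. If $\operatorname{Re}z<N$, then $v-\rho_Y^zv_0\in\rho_Y^N\cA$ near $Y$ for a function $v_0$ on $Y$. The same holds with any weights at the other two faces in place of $-0$.
\end{lemma}

\begin{proof}
Integrate $\rho_Y\pa_{\rho_Y}(\rho_Y^{-z}v)=-\rho_Y^{-z}(D_Y+z)v$, starting from the inner end of the collar in the first case and from $Y$ in the second. The variables along $Y$ are parameters.
\end{proof}

An \emph{index set} is a set $\cF\subset\{\operatorname{Re}z\ge0\}\times\N_0$ with finitely many elements in each region $\operatorname{Re}z<N$, which with $(z,k)$ contains $(z+1,k)$ and all $(z,k')$ with $k'\le k$. Sums of index sets are taken elementwise, and $2\cF=\cF+\cF$, $\cF+1=\cF+\{(1,0)\}$. The \emph{extended union} $\cF\extcup\cF'$ is the index set in which the number of elements over each $z$ is the sum of those numbers for $\cF$ and $\cF'$. Put $\mathbf0=\N_0\times\{0\}$ and
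\[
 P_{\cF,N}(s)=\prod_{(z,k)\in\cF,\ \operatorname{Re}z<N}(s+z),\qquad
 \cP_Y(\cF,N)=\{v\in\cA:\ P_{\cF,N}(D_Y)v\in\rho_Y^N\cA\text{ near }Y\}.
\]
Thus $P_{\cF\extcup\cF',N}=P_{\cF,N}P_{\cF',N}$ and $\cP_Y(\cF,0)=\cA$. Repeated integration, as in Lemma~\ref{LemmaODE} (see also \cite[\S2A]{Ma}), shows that $v\in\cA$ lies in $\cP_Y(\cF,N)$ if and only if
\[
 v-\sum_{(z,k)\in\cF,\ \operatorname{Re}z<N}\rho_Y^z(\log\rho_Y)^kv_{z,k}\in\rho_Y^N\cA\quad\text{near }Y,
\]
with $v_{z,k}\in\cA$ independent of $\rho_Y$. Hence these spaces decrease in $N$, and they are preserved by $\CI(M)$ and $\Vb$. Multiplying expansions gives
\begin{equation}\label{EqProd}
 \big(\rho_Y^\alpha\cA\cap\cP_Y(\cF,N)\big)\cdot\big(\rho_Y^{\alpha'}\cA\cap\cP_Y(\cF',N')\big)\subset\cP_Y\big(\cF+\cF',\min(N+\alpha',N'+\alpha)\big)
\end{equation}
for $0\le\alpha\le N$ and $0\le\alpha'\le N'$.

Let $\cP_Y(\cF)=\bigcap_N\cP_Y(\cF,N)$. As in \cite[\S2.2]{HV}, a function is \emph{polyhomogeneous} on $M$ with index sets $(\cE_0,\cE_I,\cE_+)$ if it lies in $\cP_Y(\cE_Y)$ for all three $Y$. (Our exponent $z$ is written $iz$ there.) The expansions are then compatible at the corners:

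\begin{lemma}\label{LemmaCorner}
If $Y\ne Y'$, $N>0$, and $v\in\cP_Y(\cF)\cap\rho_{Y'}^N\cA$, then $P_{\cF,N}(D_Y)v\in\rho_Y^N\rho_{Y'}^N\cA$ near $Y$.
\end{lemma}

\begin{proof}
For $N'>N$ we have $P_{\cF,N'}(D_Y)v\in\rho_Y^{N'}\cA\cap\rho_{Y'}^N\cA\subset\rho_Y^N\rho_{Y'}^{N(1-N/N')}\cA$. Remove the factors with $\operatorname{Re}z\ge N$ using Lemma~\ref{LemmaODE}, and let $N'\to\infty$.
\end{proof}

\section{Gauge-fixed Einstein equation}\label{SEin}

\subsection{Background metric and local theory}

For small $m$, write the Schwarzschild metric in $r\ge1$ as
\[
 g_S=-\Big(1-\frac{2m}r\Big)dt_S^2+\Big(1-\frac{2m}r\Big)^{-1}dr^2+r^2d\omega^2,\qquad t_S=t+2m\chi_0(8t/r)\log(r-2m).
\]
Near $t=0$ we have $t_S=t$. For $t\ge r/4$, the function $u$ is Schwarzschild retarded time, and $g_S=\eta+\frac{2m}rdu^2$. Define
\[
 g_m=\eta+n,\qquad n=\chi_0(r)\chi_0(6r/t)(g_S-\eta).
\]
The following properties are immediate.
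\begin{enumerate}
\item[(B1)] $\hat n$ is smooth near $\scri\cup I^+$, and $n\in\cP_0(\cE_{\log})$, where $\cE_{\log}=\{(j,k):j\in\N,\ 0\le k\le j\}$. Moreover, $|n|_k\lesssim|m|\rho\,\rho_0^{-\eps}$ for all $k$ and $\eps>0$.
\item[(B2)] On $\supp\chi$ we have $n=\frac{2m}rdu^2$. Hence $n(\ell,\ell)=0$, $\pa n=\bpa n$, and $\pa\pa n=\bpa\bpa n$ everywhere.
\item[(B3)] $\Ric(g_m)\in\rho^3\CI(M)$ has size $O(|m|)$ and vanishes near $I^0\cup\scri$.
\end{enumerate}
Here and below, indices are raised and traces are taken with $\eta$, unless $g$ is displayed.

For $g=g_m+h$, the gauge 1-form is
\begin{equation}\label{EqUps}
 \Upsilon_\mu=g_{\mu\nu}g^{\alpha\beta}\big(\Gamma(g)^\nu_{\alpha\beta}-\Gamma(g_m)^\nu_{\alpha\beta}\big)=g^{\alpha\beta}\big(\nabla^{g_m}_\alpha h_{\beta\mu}-\tfrac12\nabla^{g_m}_\mu h_{\alpha\beta}\big).
\end{equation}
We solve the quasilinear wave equation
\begin{equation}\label{EqRed}
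 2\Ric(g)_{\mu\nu}-\nabla_\mu\Upsilon_\nu-\nabla_\nu\Upsilon_\mu=0,
\end{equation}
where $\nabla$ is the connection of $g$. At $t=0$ we prescribe $h_{ij}=\tilde\gamma_{ij}$, $h_{t\mu}=0$, and $\pa_th_{ij}=2\sqrt{-g_{tt}}\,K_{ij}$, and we solve $\Upsilon=0$ for $\pa_th_{t\mu}$. Thus $h$ and $\la r\ra\pa_th$ are initially linear combinations of $\tilde\gamma$, $\la r\ra\pa\tilde\gamma$, and $\la r\ra K$, with coefficients which are smooth functions of $\tilde\gamma$ and the point of $\Sigma$. Higher time derivatives are computed from \eqref{EqRed}. The Sobolev product estimates on rescaled dyadic annuli then give
\begin{equation}\label{EqData}
 \big\||h|_{k+1}\big\|_\Sigma\le Cd_k\qquad(a_0=1+b_0,\ k\ge7),
\end{equation}
where $C$ depends on $k$ and on an upper bound for $d_k$.

We only consider solutions for which $|g-\eta|$ stays below a small absolute constant, so that the level sets of $t$ and $\tau$ are spacelike. We use the following standard local facts; see \cite{CB}, \cite[\S6.4]{Ho}, \cite{Ri}.
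\begin{enumerate}
\item[(L1)] Solutions on $\Omega_T$ are unique. Since the constraints hold, they satisfy $\Upsilon=0$ and $\Ric(g)=0$.
\item[(L2)] A smooth solution exists near $\{t=0\}$. For small $d_7$ it exists on $\Omega_2$, and $\|h\|_{H^8(\Omega_2)}\lesssim d_7$. A smooth solution on $\{t\ge0,\ \tau<T\}$ with bounded $\mathcal C^4$ norm extends to $\Omega_{T'}$ for some $T'>T$.
\item[(L3)] $\|h\|_{H^{k+1}(\Omega_T)}$ is bounded in terms of $k$, $T$, $d_k$, and $\|h\|_{\mathcal C^4(\Omega_T)}$.
\end{enumerate}

\subsection{Structure of the equation}

For a symmetric 2-tensor $y$, put
\[
 \pi y=y-y_{tt}\,\ell\otimes\ell,\qquad\mathsf G(y)=y\ell-\tfrac12(\tr y)\ell,\qquad q(y)=\tfrac14(\tr y)^2-\tfrac12\tr(y^2),
\]
where $(y\ell)_\mu=y_{\mu\nu}\ell^\nu$. For the solution $g$, define
\[
 p=\pi h,\qquad G=\mathsf G(h),\qquad\lambda=\ell^\mu G_\mu=g(\ell,\ell),
\]
\[
 L=g^{\mu\nu}\pa_\mu\pa_\nu,\qquad H=g^{-1}-\eta^{-1},\qquad\Lambda=H(\ell,\ell).
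\]

We use schematic notation, in which a product stands for a finite sum of products of components. The letter $c$ denotes a smooth function of the point of $M$, of $h$, and of $Z^{\le2}n$. The letter $R$ denotes an expression
\begin{equation}\label{EqR}
 R=c\,\rho\sigma\,a\,h'+c\,\sigma^2(g-\eta)\,h'h',\qquad a\in\{Z^{\le1}h,\ Z^{\le2}n\},\quad h'\in\{h,\ \sigma^{-1}\pa h\}.
\end{equation}
By \eqref{EqGood}, both $\bpa h\,\pa h$ and $(g-\eta)\pa h\,\pa h$ are of this form.

\begin{lemma}\label{LemmaStr}
If $\Ric(g)=0$ and $\Upsilon=0$, then
\begin{align}
 L&=\Box+\Lambda\pa_t^2+c\,\rho(g-\eta)Z\pa,\qquad\Lambda=-\lambda+c\,(g-\eta)^2,\label{EqL}\\
 \sigma^{-1}\pa G&=c\,\rho_IZ^{\le1}h+c\,(g-\eta)h',\label{EqG}\\
 Lh&=q(\pa_tp)\,\ell\otimes\ell+2\Ric(g_m)+R,\label{Eqh}\\
 Lp&=c\,\rho^2Z^{\le1}h+2\pi\Ric(g_m)+R.\label{Eqp}
\end{align}
\end{lemma}

\begin{proof}
We have $\pa_\mu\pa_\nu=\ell_\mu\ell_\nu\pa_t^2+\ell_\mu\bpa_\nu\pa_t+\bpa_\mu\pa_\nu$ and $H=-(g-\eta)+c(g-\eta)^2$. This gives \eqref{EqL}. Inserting $\pa=\ell\pa_t+\bpa$ into \eqref{EqUps}, and using $\Gamma(g_m)=c\rho$, gives
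\begin{equation}\label{EqGt}
 \mathsf G(\pa_th)=c\,\rho Z^{\le1}h+c\,(g-\eta)\pa h.
\end{equation}
Since $\pa G=\ell\otimes\mathsf G(\pa_th)+c\rho Z^{\le1}h$, this proves \eqref{EqG}.

Let $\Gamma_{\mu\alpha\beta}=\frac12(\pa_\alpha g_{\mu\beta}+\pa_\beta g_{\mu\alpha}-\pa_\mu g_{\alpha\beta})$ and $\Gamma_\mu=g^{\alpha\beta}\Gamma_{\mu\alpha\beta}$. In any coordinates, treating $\Gamma_\mu$ as a 1-form, one has \cite[Equation~(4)]{LSKOR}
\begin{gather*}
 2\Ric(g)_{\mu\nu}=-Lg_{\mu\nu}+\nabla_\mu\Gamma_\nu+\nabla_\nu\Gamma_\mu+B_g(\pa g)_{\mu\nu},\\
 B_g(\pa g)_{\mu\nu}=2g^{\alpha\alpha'}g^{\beta\beta'}\big(\pa_\beta g_{\alpha\mu}\,\pa_{\beta'}g_{\alpha'\nu}-\Gamma_{\mu\alpha\beta}\Gamma_{\nu\alpha'\beta'}\big).
\end{gather*}
Now $\Gamma_\mu-\Upsilon_\mu$ is linear in $\pa n$, with coefficients depending only on $h$ and $n$. The left side of \eqref{EqRed} is therefore
\[
 -Lh+B_g(\pa h)+c\,\pa n\,\pa h+\big(c\,\pa^2n+c\,\pa n\,\pa n\big).
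\]
For $h=0$ the last parenthesis equals $2\Ric(g_m)$. In general it thus differs from $2\Ric(g_m)$ by $c\,h\,\pa^2n+c\,h\,\pa n\,\pa n$. By (B2), these terms and $c\,\pa n\,\pa h$ are of the form $R$. So are the errors made in replacing $B_g$ by $B_\eta$, and $\pa h$ by $\ell\otimes y$ with $y=\pa_th$. As $\ell$ is null,
\[
 B_\eta(\ell\otimes y)=-y\ell\otimes y\ell+\ell\otimes y^2\ell+y^2\ell\otimes\ell-\tfrac12\tr(y^2)\,\ell\otimes\ell.
\]
Substituting $y\ell=\frac12(\tr y)\ell+\mathsf G(y)$ turns this into $q(y)\ell\otimes\ell+c\,\mathsf G(y)y$. Furthermore, $q(y)=q(\pi y)-y_{tt}\ell^\mu\mathsf G(y)_\mu$ and $\pi y=\pa_tp+c\rho h$. By \eqref{EqGt}, the term $c\,\mathsf G(y)y$ is of the form $R$. This proves \eqref{Eqh}.

Finally, $Lp=\pi Lh+2g^{\mu\nu}(\pa_\mu\pi)\pa_\nu h+(L\pi)h$, where $\pa^\alpha\pi\in\rho^{|\alpha|}\CI(M)$. The tensor $\pi(\ell\otimes\ell)=(1-\chi^2)\ell\otimes\ell$ vanishes near $\scri$, so $\pi$ maps the first term of \eqref{Eqh} to a term $R$. The term $H\,\pa\pi\,\pa h$ is also of this form. Near $\scri$, the map $\pi$ depends only on $\omega$, so $\ell^\mu\pa_\mu\pi=0$ there. Hence $\eta^{\mu\nu}(\pa_\mu\pi)\pa_\nu h=c\rho^2Zh$, and \eqref{Eqp} follows.
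\end{proof}

\section{Global background estimates}\label{SBg}

In this section $w=\rho_0^{a_0}\rho_I^{a_I}\rho_+^{a_+}$. If $a_+<a_I<a_0$, then
\begin{equation}\label{EqKappa}
 w\sim\tau^{-a_I}\kappa(u),\qquad\kappa(u)=(1+u_-)^{a_I-a_0}(1+u_+)^{a_I-a_+},\qquad\kappa'\sim\sigma\kappa.
\end{equation}

\subsection{Hardy inequality}

\begin{lemma}\label{LemmaHardy}
Let $a_+<a_I<a_0$ and $\phi\in\CI(\Omega_T)$. If $a_I\le\frac32$, or if $\phi$ is supported in $\supp\chi$, then $\|\phi\|_w\lesssim\|\phi\|_\Sigma+\|\pa_t\phi\|_{\sigma w}$, uniformly in $T$.
\end{lemma}

\begin{proof}
Let $W=\tau^{2a_I-3}\kappa^{-2}$ in the first case and $W=\la r\ra^{2a_I-3}\kappa^{-2}$ in the second. Then $-\pa_tW\gtrsim\sigma W$, and $\sigma W\,dt\,dx\sim w^{-2}d\mu$ on $\supp\phi$. Integrate $\pa_t(W|\phi|^2)$ over $\Omega_T$ and drop the term on $\{\tau=T\}$, which has a good sign. This gives $\|\phi\|_w^2\lesssim\|\phi\|_\Sigma^2+\|\phi\|_w\|\pa_t\phi\|_{\sigma w}$.
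\end{proof}

\begin{cor}\label{CorTr}
Let $a_+<a_I<a_0$. If $v\in\cH^{a_0,a',a_+}$ for some $a'$, and $\sigma^{-1}\pa_tv\in\cH^{a_0,a_I,a_+}$ near $\scri$, then $v\in\cH^{a_0,a_I,a_+}$.
\end{cor}

\begin{proof}
Apply the lemma to $\chi v$ and its iterated derivatives along $\pa_t$, $u\pa_t$, $D$, and rotations. These functions vanish on $\Sigma$, and the commutators of these vector fields with $\pa_t$ are constant multiples of $\pa_t$.
\end{proof}

\subsection{Energy estimate}

Define the pointwise quantities
\[
 [\phi]=|\phi|+\sigma^{-1}|\pa\phi|+\rho_I^{1/2}\sum_Z|Z\phi|,\qquad[\phi]_k=\sum_{|I|\le k}[Z^I\phi].
\]

\begin{prop}\label{PropEn}
Let $a_++\frac12<a_I<\min(1,a_0)$. There is $\eps>0$ such that for every metric $g$ on $\Omega_T$ with
\begin{equation}\label{EqSmall}
 |H|_1\le\eps\rho_I^{1/2},\qquad|\Lambda|_1\le\eps\rho_I,
\end{equation}
and every $\phi\in\CI(\Omega_T)$, we have, uniformly in $T$ and $g$,
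\[
 \big\|[\phi]\big\|_w\lesssim\big\||\phi|_1\big\|_\Sigma+\|L\phi\|_{\rho\sigma w}.
\]
\end{prop}

\begin{proof}
We may take $\phi$ real. The current $J^\mu=g^{\mu\nu}\pa_\nu\phi\,\pa_t\phi-\frac12\delta^\mu_tg^{-1}(d\phi,d\phi)$ satisfies
\begin{equation}\label{EqDiv}
 \pa_\mu J^\mu=L\phi\,\pa_t\phi+(\pa_\mu H^{\mu\nu})\pa_\nu\phi\,\pa_t\phi-\tfrac12(\pa_tH)(d\phi,d\phi).
\end{equation}
We multiply it by the locally Lipschitz function $W=\tau^{2a_I-2}(1+|u|)\kappa^{-2}$. By the assumption on the exponents,
\[
 dW=-W(\alpha_1\,d\tau+\alpha_2\,du),\qquad\alpha_1\sim\rho,\quad\alpha_2\sim\sigma.
\]
For $g=\eta$ we have $-J(d\tau)\ge\frac12|\pa\phi|^2$ and $-J(du)=\frac12\sum_i|\pa_i\phi+\omega_i\pa_t\phi|^2$. In that case, therefore,
\begin{equation}\label{EqBulk}
 J(dW)\gtrsim W\beta,\qquad\beta:=\rho|\pa\phi|^2+\sigma|\bpa\phi|^2.
\end{equation}

For general $g$, the flux $J(d\tau)$ changes by $O(\eps|\pa\phi|^2)$. To estimate the change in $\sigma J(du)$ and the last two terms of \eqref{EqDiv}, write $\pa=\ell\pa_t+\bpa$. This bounds them by a multiple of
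\[
 \big(\sigma|\Lambda|_1+\rho|H|_1\big)|\pa\phi|^2+\sigma|H|_1|\pa\phi||\bpa\phi|\lesssim\eps\beta,
\]
where we used $\sigma\rho_I^{1/2}=(\rho\sigma)^{1/2}$. So for small $\eps$, the inequalities \eqref{EqBulk} and $J(d\tau)\le0$ persist, and the divergence theorem for $WJ$ gives
\[
 \int_{\Omega_T}W\beta\,dt\,dx\lesssim\big\||\phi|_1\big\|_\Sigma^2+\int_{\Omega_T}W|L\phi||\pa_t\phi|\,dt\,dx.
\]
Since $W\,dt\,dx\sim\rho^{-1}\sigma^{-2}w^{-2}d\mu$, the last integral is $\lesssim\|L\phi\|_{\rho\sigma w}\|\pa\phi\|_{\sigma w}$. By \eqref{EqGood}, the left side controls $\|\pa\phi\|_{\sigma w}^2+\|\rho_I^{1/2}Z\phi\|_w^2$. Lemma~\ref{LemmaHardy} then controls $\|\phi\|_w$.
\end{proof}

\subsection{The flat wave equation}

\begin{prop}\label{PropFlat}
Let $\max(a_+,1)\le a_I\le a_0$. Suppose that $\phi$ is smooth on $\{t\ge0\}$, that $\Box\phi\in\cH^{a_0+2,a_I+1-0,a_++2-0}$, and that $\phi|_\Sigma$ and $\la r\ra\pa_t\phi|_\Sigma$ lie in $\rho_0^{a_0}\Hb^\infty(\Sigma)$. Then $\phi\in\cH^{a_0,1-0,a_+-0}$.
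\end{prop}

\begin{proof}
The hypotheses pass from $\phi$ to $Z\phi$, so it suffices to bound $\phi$ itself. By subtracting $(1-\chi_0(4t/\la r\ra))(\phi|_\Sigma+t\,\pa_t\phi|_\Sigma)$, we may assume that the Cauchy data vanish. Fix a small $\eps>0$. In $\{u\le1\}$, the claim follows from Proposition~\ref{PropEn} with $g=\eta$ and exponents $(a_0,1-\eps,a')$, where $a'<\min(a_+,0)$.

For $u\ge1$, use \eqref{EqKappa} with the exponents $(a_0,\alpha,a_+-2\eps)$, where $\alpha=a_I-\eps$. By \eqref{EqSob}, $|\Box\phi|\lesssim F:=\tau^{-1-\alpha}\kappa'(u)$. The forward fundamental solution in $3+1$ dimensions has a sign, and $F$ is radial. Hence
\[
 r|\phi(t,x)|\lesssim\int_0^t\int_{|r-t+t'|}^{r+t-t'}r'F(t',r')\,dr'\,dt'\lesssim\kappa(u)\int_u^{t+r}v^{-\alpha}\,dv,
\]
because $t'-r'\le u\le t'+r'\le t+r$ on the domain of integration. As $\alpha\ge1-\eps$, the last integral is at most
\[
 u^{1-\eps-\alpha}\int_u^{t+r}v^{\eps-1}\,dv\lesssim u^{1-\eps-\alpha}\,r\,(t+r)^{\eps-1}.
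\]
Thus $|\phi|\lesssim\rho_I^{1-\eps}\rho_+^{a_+-2\eps}$ for $u\ge1$. Since $\eps$ is arbitrary, the claim follows.
\end{proof}

\section{Proof of global stability}\label{SPf}

Fix $\delta=b/12$, and define
\[
 w_s=\rho_0^{1+b_0}\rho_I^{1+s\delta}\rho_+^{1/5},\qquad
 e_k=\frac{[h]_k}{w_{-3}}+\frac{[p]_k}{w_{-1}}+\frac{|G|_k}{w_3},\qquad
 E_k(T)=\|e_k\|_{L^2(\Omega_T,d\mu)}.
\]
The weights $w_{-3}$ and $w_{-1}$ are admissible in Proposition~\ref{PropEn}, and $w_3$ is admissible in Lemma~\ref{LemmaHardy}. Applying \eqref{EqSob} to each term gives
\begin{equation}\label{EqSobE}
 \sup_{\Omega_T}e_{k-3}\lesssim E_k(T).
\end{equation}

\subsection{Estimates for the nonlinear terms}

\begin{lemma}\label{LemmaPt}
Let $h$ be the solution on $\Omega_T$, and let $k\ge7$. Put
\[
 A=|m|+\sup_{\Omega_T}e_{\lfloor(k+1)/2\rfloor},\qquad\Theta=\rho^\delta(|m|+Ae_k).
\]
For $|I|\le k$ and $i\le k$, with constants depending only on $b_0$, $k$, and an upper bound for $A$,
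\begin{align}
 \rho_I^{-1/2}|H|_i+\rho_I^{-1}|\Lambda|_i&\lesssim\rho^\delta(|m|+e_i),\label{EqPt0}\\
 |LZ^Ih|&\lesssim\rho\sigma w_{-3}\,\Theta,\label{EqPt1}\\
 |LZ^Ip|&\lesssim\rho\sigma w_{-1}\big(\Theta+[h]_k/w_{-3}\big),\label{EqPt2}\\
 |\pa Z^IG|&\lesssim\sigma w_3\,[h]_k/w_{-3}.\label{EqPt3}
\end{align}
\end{lemma}

\begin{proof}
Put $\nu=\rho^\delta\rho_I^{1-4\delta}$. Then $w_{-3}\lesssim\nu$, and $|n|_i\lesssim|m|\nu$ for every $i$.

Apply at most $k$ vector fields to one of the products in Lemma~\ref{LemmaStr}, using the chain rule on $c$. In each resulting term, select the factor involving $h$ which received the most vector fields, and bound it by $[h]_k\le w_{-3}e_k$. Every other factor involving $h$ received at most $k/2$ of them. It is therefore $O(A\nu)$, as is every factor involving $n$. The one exception is that a factor coming from $Z^{\le1}h$ costs an additional $\rho_I^{-1/2}$. For \eqref{EqR}, this gives
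\[
 (\rho\sigma)^{-1}|R|_k\lesssim A\big(\rho_I^{-1/2}\nu+\rho_I^{-1}\nu^2\big)w_{-3}e_k\lesssim A\rho^\delta w_{-1}e_k,
\]
since $\frac12-4\delta\ge2\delta$. In the same way,
\[
 |c\,\rho_IZ^{\le1}h|_k+|c\,(g-\eta)h'|_k\lesssim\rho_I^{1/2}[h]_k\lesssim w_3[h]_k/w_{-3},
\]
since $6\delta\le\frac12$. This proves \eqref{EqPt3}. As $w_3\lesssim w_{-1}$, it also bounds the first term of \eqref{Eqp} by the right side of \eqref{EqPt2}. Likewise $|c(g-\eta)^j|_i\lesssim\nu^j(|m|+e_i)$ for $j=1,2$. Together with $|\lambda|_i\lesssim w_3e_i\lesssim\rho_I\rho^\delta e_i$, this gives \eqref{EqPt0}.

The term $q(\pa_tp)$ occurs only in the equation for $h$. Since $\rho_I^{-1}w_{-1}\lesssim\rho^\delta\rho_I^{-2\delta}$,
\[
 (\rho\sigma)^{-1}|q(\pa_tp)|_k\lesssim A\rho_I^{-1}w_{-1}^2e_k\lesssim A\rho^\delta w_{-3}e_k.
\]
By (B3), $(\rho\sigma)^{-1}|\Ric(g_m)|_k\lesssim|m|\rho^\delta w_{-1}$. We have now bounded $|Lh|_k$ and $|Lp|_k$ by the right sides of \eqref{EqPt1} and \eqref{EqPt2}.

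It remains to commute. Let $\tilde Z^I$ be $Z^I$ with each $S$ replaced by $S+2$, so that $\Box Z^I=\tilde Z^I\Box$. In $LZ^I\phi-\tilde Z^IL\phi$, the terms with $|I|+2$ derivatives on $\phi$ cancel. By \eqref{EqL} and $|\pa^2\phi|_{j-1}\lesssim\sigma|\pa\phi|_j$, and then by the bounds above,
\[
 \frac{|LZ^I\phi-\tilde Z^IL\phi|}{\rho\sigma}
 \lesssim\sum_{\substack{i,j\le k\\ i+j\le k+1}}\big(\rho_I^{-1}|\Lambda|_i+|c(g-\eta)|_i\big)[\phi]_j
 \lesssim\rho^\delta\sum_{\substack{i,j\le k\\ i+j\le k+1}}(|m|+e_i)[\phi]_j.
\]
In each term $\min(i,j)\le\lfloor(k+1)/2\rfloor$. So the right side is $O(A\rho^\delta w_{-3}e_k)$ for $\phi=h$, and $O(A\rho^\delta w_{-1}e_k)$ for $\phi=p$.
\end{proof}

\subsection{Global existence and conormality}

\begin{thm}\label{ThmEx}
If $d_7$ is small and all $d_k$ are finite, then the solution exists on $\{t\ge0\}$. It satisfies $\sup_TE_7(T)\lesssim d_7$, and for $k\ge8$, $\sup_TE_k(T)$ is bounded in terms of $k$ and $d_k$.
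\end{thm}

\begin{proof}
Suppose that the solution exists on $\Omega_T$ and that $|m|+E_7(T)\le\eps_1$, where $\eps_1$ is small. By \eqref{EqSobE} and \eqref{EqPt0}, the assumption \eqref{EqSmall} holds. Apply Proposition~\ref{PropEn} to $Z^Ih$ for $|I|\le k$. By \eqref{EqData} and \eqref{EqPt1},
\[
 \big\|[h]_k\big\|_{w_{-3}}\lesssim d_k+\|\Theta\|_{L^2(\Omega_T,d\mu)}.
\]
Insert this into \eqref{EqPt2} and \eqref{EqPt3}. Then apply Proposition~\ref{PropEn} to $Z^Ip$ and Lemma~\ref{LemmaHardy} to $Z^IG$. Since $\rho^\delta\in L^2(d\mu)$, we obtain
\begin{equation}\label{EqMain}
 E_k(T)\le C\big(d_k+A\|\rho^\delta e_k\|_{L^2(\Omega_T,d\mu)}\big),
\end{equation}
where $C$ depends on $k$ and on upper bounds for $A$ and $d_k$, but not on $T$.

For $k=7$, \eqref{EqSobE} gives $A\lesssim\eps_1$. We fix $\eps_1$ so small that the last term can be absorbed, and get $E_7(T)\le2Cd_7$. For small $d_7$, this improves our assumption to $|m|+E_7(T)\le\eps_1/2$. By (L2) and the continuity of $E_7(T)$, the solution exists and obeys this bound for all $T\ge2$.

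For $k\ge8$ we have $\lfloor(k+1)/2\rfloor+3\le k-1$, so $A$ is bounded by induction. Choose $T_0\ge2$ so that $CA\rho^\delta\le\frac12$ for $\tau\ge T_0$. Then \eqref{EqMain} gives $E_k(T)\lesssim d_k+E_k(T_0)$ for all $T$, and (L3) bounds $E_k(T_0)$.
\end{proof}

\subsection{Geodesic completeness}

\begin{proof}[Proof of Theorem~\ref{ThmMain}(1)]
Parametrize a future inextendible causal curve by $t$, and let $v=(1,\dot x)$ be its velocity. Since $|\dot x|\le2$, we have $t\to\infty$ along it. For the same reason, every past inextendible causal curve reaches $\{t=0\}$.

Put $\xi=\dot x-\omega$, where $\omega$ is any unit vector on the axis. Then $|\xi|^2=\eta(v,v)+2\dot u$ for almost all $t$. By Theorem~\ref{ThmEx}, $|g-\eta|_1\lesssim d_7\rho_I^{1/2}$ and $|g(\ell,\ell)|_1\lesssim d_7\rho_I$. Since $v^\mu=-\ell^\mu+(0,\xi)^\mu$ where $\chi=1$, it follows that
\[
 |(g-\eta)(v,v)|+\la u\ra|(\pa_tg)(v,v)|\lesssim d_7(\rho_I+|\xi|^2).
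\]
As $g(v,v)\le0$, the first of these bounds gives $|\xi|^2\le4\dot u+\rho_I$ for small $d_7$.

Now let the curve be a geodesic with affine parameter $s$. Its energy $\mathsf e=-g(\pa_t,v)\frac{dt}{ds}$ is comparable to $\frac{dt}{ds}$ and satisfies $\frac{d\mathsf e}{ds}=-\frac12(\pa_tg)(v,v)(\frac{dt}{ds})^2$. Hence
\[
 \frac d{dt}\log\mathsf e\le Cd_7\,\frac{2\rho_I+4\dot u}{\la u\ra}.
\]
Since $\rho_I/\la u\ra\lesssim(1+t)^{-1}$ and $u\le t$, integration gives $\mathsf e\lesssim(1+t)^{C'd_7}$. For $C'd_7\le1$ we conclude that $s\to\infty$. Finally, a development in which all future timelike geodesics are complete contains the whole future of the initial surface in the maximal development.
\end{proof}

\section{Leading order asymptotics}\label{SAs}

From now on, $a$ stands for $Z^{\le2}h$ or $Z^{\le2}n$. Moving $L-\Box$ to the right side in Lemma~\ref{LemmaStr} gives
\begin{equation}\label{EqFlat}
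\begin{split}
 \Box h&=\lambda\pa_t^2h+q(\pa_tp)\,\ell\otimes\ell+2\Ric(g_m)+R',\\
 \Box p&=\lambda\pa_t^2p+c\,\rho^2Z^{\le1}h+2\pi\Ric(g_m)+R',
\end{split}
\end{equation}
where $R'=(c\,\rho\sigma a+c\,\sigma^2a^2)Z^{\le2}h$. In particular,
\begin{equation}\label{EqCrude}
 \Box h-2\Ric(g_m)=\rho^2\sigma\sum_{j=1}^2c\,(\sigma\hat a)^jZ^{\le2}\hat h.
\end{equation}

\subsection{Decay of the metric}

By Theorem~\ref{ThmEx}, the tensors $h$, $p$, $G$ lie in $\cH^{1+b_0,1+s\delta,1/5}$ with $s=-3,-1,3$, respectively. Since $1-3\delta\ge\frac34$, the terms $R'$ have exponent at least $2$ at $\scri$. So do $\lambda\pa_t^2h$ and $\lambda\pa_t^2p$. Thus $\Box p\in\cH^{3+b_0,2,2+1/5}$, and Proposition~\ref{PropFlat} gives $p\in\cH^{1+b_0,1-0,1/5-0}$. Therefore, with $a_+=\frac15$,
\begin{equation}\label{EqBoxh}
 \Box h\in\cH^{\frac72+b_0,\,2-0,\,2+\min(2a_+,1)-0}.
\end{equation}
Here the gain at $I^0$ comes from the factor $a=O(\rho_0^{1/2})$ in \eqref{EqCrude}.

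Put $a_+'=\min(2a_+,1)$. Proposition~\ref{PropFlat} gives $h\in\cH^{1+b_0,1-0,a_+'-0}$. Then \eqref{EqG} and Corollary~\ref{CorTr} give $G\in\cH^{1+b_0,1+b-0,a_+'-0}$. So \eqref{EqBoxh} holds with $a_+'$ in place of $a_+$. After three steps we reach $a_+=1$, that is,
\begin{equation}\label{EqSharp}
 \hat h\in\cX\subset\cA,\qquad\hat G\in\cX'\subset\rho_I^b\cA.
\end{equation}
Together with (B1), this proves Theorem~\ref{ThmMain}(2).

\subsection{Asymptotics near null infinity}

Near $\scri$, the tensor $\hat n$ is smooth. Let $\cN$ denote an expression $\sum_{j=1}^3c\,(Z^{\le2}\hat h)^j$, so that $\cN\in\cX$ and $R'=\rho^3\sigma\cN$. By \eqref{EqBoxScri}, the equations \eqref{EqG} and \eqref{EqFlat} become
\begin{align}
 \sigma^{-1}\pa_t\hat G&=\rho_I\cN,\label{EqT1}\\
 -2\sigma^{-1}\pa_tD\hat p&=\sigma^{-1}\hat\lambda\,\pa_t^2\hat p+\rho_I\cN,\label{EqT2}\\
 -2\sigma^{-1}\pa_tD\hat h&=\sigma^{-1}\hat\lambda\,\pa_t^2\hat h+\sigma^{-1}q(\pa_t\hat p)\,\ell\otimes\ell+\rho_I\cN.\label{EqT3}
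\end{align}
The right side of \eqref{EqT2} lies in $\cX'$, so $D\hat p\in\cX'$ by Corollary~\ref{CorTr}. As $D\ell=0$ near $\scri$, it follows that $D$ maps the right side of \eqref{EqT3} into $\cX'$. A second application of the corollary gives
\begin{equation}\label{EqLead}
 D\hat p,\ D^2\hat h\in\cX'\quad\text{near }\scri.
\end{equation}
Integrating in $\rho_I$, as in Lemma~\ref{LemmaODE}, yields the statements at $\scri$ in Theorem~\ref{ThmDetail}.

\subsection{Asymptotics at timelike infinity}

For $f$ vanishing near $\Sigma\cup I^0$, let $\Box^{-1}f$ be the solution of $\Box\phi=f$ with vanishing Cauchy data. For such $f$, Proposition~\ref{PropFlat} applies with $a_0$ arbitrarily large.

\begin{lemma}\label{LemmaPlus}
Let $\cF$ be an index set, $N>0$, and $P=P_{\cF,N}$. Suppose that $f\in\rho_I^2\rho_+^{3+N}\cA$ vanishes near $\Sigma\cup I^0$, and that $P(D+2)f\in\rho_I^{2+N}\rho_+^{3+N}\cA$ near $\scri$. Then
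\[
 P(S+1)\Box^{-1}f\in\rho_I\rho_+^{1+N}\cA.
\]
\end{lemma}

\begin{proof}
Proposition~\ref{PropFlat} with $a_I=a_+=1+N$ handles $(1-\chi)f$, so we may replace $f$ by $\chi f$. Let $P_0=P$ and $P_{j+1}(s)=P_j(s)-P_j(s-1)$. Newton's interpolation formula is the polynomial identity
\[
 P(X+X')=\sum_{j\ge0}\frac{X'(X'+1)\cdots(X'+j-1)}{j!}P_j(X).
\]
Apply it to the commuting operators $X=D+2$ and $X'=u\pa_t+1$, whose sum is $S+3$. Since $X'(X'+1)\cdots(X'+j-1)=\pa_t^j\circ u^j$, we obtain the finite sum
\begin{equation}\label{EqNewton}
 P(S+3)f=\sum_{j\ge0}\frac1{j!}\pa_t^jf_j,\qquad f_j=u^jP_j(D+2)f.
\end{equation}

Put $N_j=\max(N-j,0)$. Because $\cF+1\subset\cF$, the polynomial $P_{\cF,N_j}(s)$ divides $P(s-i)$ for $0\le i\le j$, and hence divides $P_j$. By Lemma~\ref{LemmaODE}, the hypothesis implies $P_{\cF,N_j}(D+2)f\in\rho_I^{2+N_j}\rho_+^{3+N}\cA$. Thus
\[
 f_j\in\rho_I^{2+N_j}\rho_+^{3+N-j}\cA.
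\]
Proposition~\ref{PropFlat} with $a_I=1+N_j$ and $a_+=1+N-j$ gives $\Box^{-1}f_j\in\rho_I\rho_+^{1+N-j}\cA$. The lemma follows, since $P(S+1)\Box^{-1}f=\sum_j\frac1{j!}\pa_t^j\Box^{-1}f_j$ and $\pa_t\in\sigma\Vb$.
\end{proof}

Fix $\theta\in\CI(M)$ which equals $1$ near $I^+$, vanishes near $\Sigma\cup I^0$, and is a function of $u$ near $\scri$. Write
\begin{equation}\label{EqSplit}
 \theta h=\phi_m+\Box^{-1}F,\qquad\phi_m=\Box^{-1}\big(2\theta\Ric(g_m)\big),\qquad F=\Box(\theta h)-2\theta\Ric(g_m).
\end{equation}
By (B3), $P_{\mathbf0,N}(S+3)(\theta\Ric(g_m))\in\rho^{3+N}\cA$ for all $N$. So Proposition~\ref{PropFlat} gives $\hat\phi_m\in\cP_+(\mathbf0)$. Near $\scri$, by \eqref{EqBoxScri} and \eqref{EqFlat},
\[
 r^2F=\theta\big(\hat\lambda\,\pa_t^2\hat h+q(\pa_t\hat p)\,\ell\otimes\ell+\rho\sigma\cN\big)-2\theta'(u)D\hat h.
\]
Together with \eqref{EqCrude}, this shows that $F\in\rho_I^2\rho_+^4\cA$. By \eqref{EqSharp} and \eqref{EqLead}, it also shows that $(D+2)F\in\rho_I^{2+b}\rho_+^4\cA$ near $\scri$. Lemma~\ref{LemmaPlus} with $\cF=\mathbf0$ and $N=b$ now gives $S\hat h\in\rho_+^b\cA$ near $I^+$. By Lemma~\ref{LemmaODE}, this completes the proof of Theorem~\ref{ThmDetail}.

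\subsection{Continuous dependence}\label{SsCts}

Fix $m$, and topologize the data by the norms in $d_k$, $k\in\N$. The precise form of Theorem~\ref{ThmMain}(3) is that $\hat h\in\cX$, as well as the leading terms and remainders in Theorem~\ref{ThmDetail}, depend continuously on the data.

To prove this, let a sequence of data sets converge, and let $h_j$ and $h$ be the solutions for the sequence and its limit. Every membership in this section was derived from Theorem~\ref{ThmEx} by estimates, so it holds with bounds uniform in $j$. By the Arzel\`a--Ascoli theorem and (L1), $h_j\to h$ smoothly on compact subsets of $\{t\ge0\}$. The bound \eqref{EqBoxh} with $a_+=1$ then implies $\Box h_j\to\Box h$ in $\cH^{3+b_0,2-0,3-0}$, as there is room in all three exponents. By Proposition~\ref{PropFlat}, $\hat h_j\to\hat h$ in $\cX$. H\"older's inequality and the uniform bounds give the convergence of $\hat G_j$, $D\hat p_j$, $D^2\hat h_j$ in $\cX'$ near $\scri$, and of $S\hat h_j$ in $\rho_+^b\cA$ near $I^+$. Integration gives the convergence of the leading terms and remainders.

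Each step loses only finitely many derivatives. So any fixed seminorm of the solution is continuous with respect to the norm in a single $d_k$.

\section{Polyhomogeneity}\label{SPhg}

Suppose that $\la r\ra\tilde\gamma$ and $\la r\ra^2K$ have full expansions in the terms $r^{-z}(\log r)^k$, $(z,k)\in\cE$, with coefficients in $\CI(\mathbb S^2)$. Since $d_0<\infty$, we may assume that $\operatorname{Re}z>b_0$ on $\cE$. Define index sets by
\begin{align*}
 \cE_0&=\cE\cup(\cE_0+\cE_{\log})\cup(2\cE_0+1),\\
 \cE_G&=\cE_0\extcup(3\cE_I+1),\\
 \cE_p&=\mathbf0\cup\big(\cE_0\extcup(\cE_G+\cE_p)\big),\\
 \cE_I&=(\mathbf0\extcup\mathbf0)\cup\big(\cE_0\extcup((\cE_G+\cE_I)\cup2\cE_p)\big),\\
 \cE_+&=\cE_I^\flat\extcup(2\cE_++1),\qquad\text{where }\cE_I^\flat=\cE_I\setminus\{(0,1)\}.
\end{align*}
These formulas are a recursion. Start from empty sets, and evaluate the right sides repeatedly in the order listed; this gives increasing sequences of index sets. All exponents in $\cE_0$ and $\cE_G$ have real part at least $b$. Hence, once the five sets have stabilized in $\operatorname{Re}z<N$, one more round makes them stabilize in $\operatorname{Re}z<N+b$. The limits are therefore index sets.

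\begin{thm}\label{ThmPhg}
In $g=g_m+\rho\hat h$, the tensor $\hat h$ is polyhomogeneous on $M$ with index sets $(\cE_0,\cE_I,\cE_+)$. Moreover, $\hat p\in\cP_I(\cE_p)$ and $\hat G\in\cP_I(\cE_G)$.
\end{thm}

In view of (B1), this proves Theorem~\ref{ThmMain}(4).

\begin{rmk}
The recursion has the same shape as the one in \cite[Theorem~7.1]{HV}, but the resulting bounds on the powers of logarithms are not identical. We do not claim that they are optimal.
\end{rmk}

We need one more lemma, which carries expansions from $I^0$ to $\scri$.

\begin{lemma}\label{LemmaTrPhg}
Let $N>0$. If $v\in\cP_0(\cE_0)$ and $\sigma^{-1}\pa_tv\in\cP_I(\cF,N)$, then $v\in\cP_I(\cE_0\extcup\cF,N)$.
\end{lemma}

\begin{proof}
Let $v_1=\chi P_{\cF,N}(D)v$ and $Q=P_{\cE_0,N}$. Then $v_1\in\cP_0(\cE_0)$, so $Q(S)v_1\in\rho_0^N\cA$. Also $\sigma^{-1}\pa_tv_1\in\cP_0(\cE_0)\cap\rho_I^N\cA$. We have $\pa_tS=(S+1)\pa_t$, and in particular $S$ commutes with $\sigma^{-1}\pa_t$ near $I^0$. So Lemma~\ref{LemmaCorner} gives $\sigma^{-1}\pa_tQ(S)v_1\in\rho_0^N\rho_I^N\cA$. Corollary~\ref{CorTr}, with exponents $(N-\eps,N-2\eps,-\eps)$, now yields $Q(S)v_1\in\rho_I^N\cA$.

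The difference $Q(S)-Q(D)$ is divisible by $S-D=u\pa_t$, and $u\pa_tv_1\in\rho_I^N\cA$. Hence $Q(D)v_1\in\rho_I^N\cA$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmPhg}]
We have $h,n\in\rho\cA$. By Taylor's theorem, each coefficient $c$ is therefore a polynomial in $h$ and $Z^{\le2}n$ over $\CI(M)$, modulo $\rho^N\cA$ for any $N$. So the nonlinear terms can be expanded using \eqref{EqProd}. In particular, modulo such errors, the sum in \eqref{EqCrude} is a $\CI(M)$-linear combination of products
\begin{equation}\label{EqMono}
 (\sigma\hat a)^jZ^{\le2}\hat h,\qquad j\ge1.
\end{equation}
We treat the three faces in turn. Each induction starts from $\hat h\in\cA$.

\emph{Spacelike infinity.} Suppose that $\hat h\in\cP_0(\cE_0,N)$. Then
\[
 \sigma\hat a\in\rho_0\cA\cap\cP_0\big((\cE_0+1)\cup\cE_{\log},N+1\big),
\]
so the products \eqref{EqMono} lie in $\cP_0(\cE_0,N+1)$. For $P=P_{\cE_0,N+1}$, it follows that
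\[
 \Box P(S+1)h=P(S+3)\Box h\in\rho^2\sigma\rho_0^{N+1}\cA.
\]
The Cauchy data of $P(S+1)h$ are $P(r\pa_r+1)h|_\Sigma$ and $P(r\pa_r+2)\pa_th|_\Sigma$. By the construction in \S\ref{SEin}, the tensors $\la r\ra h|_\Sigma$ and $\la r\ra^2\pa_th|_\Sigma$ are polyhomogeneous with index set $\cE_0$. Thus Proposition~\ref{PropFlat} applies with $a_0=N+2-\eps$ and $a_I=a_+=1$. It gives $P(S+1)h\in\rho\rho_0^{N+1}\cA$, that is, $\hat h\in\cP_0(\cE_0,N+1)$. Hence $\hat h\in\cP_0(\cE_0)$.

\emph{Null infinity.} By the previous step, $\hat G$, $\chi D\hat p$, and $\chi D\hat h$ lie in $\cP_0(\cE_0)$, as Lemma~\ref{LemmaTrPhg} requires. Suppose that $\hat h\in\cP_I(\cE_I,N)$ and $\hat p\in\cP_I(\cE_p,N)$. Since $2\cE_I+1\subset\cE_I$, multiplication by $c$ preserves $\cP_I(\cE_I,N)$. Therefore $\rho_I\cN\in\cP_I(3\cE_I+1,N+1)$, and \eqref{EqT1} gives
\[
 \hat G\in\cP_I(\cE_G,N+b).
\]
Recall that $\hat G\in\rho_I^b\cA$, and note that $3\cE_I+1\subset\cE_G$. By \eqref{EqProd}, the right side of \eqref{EqT2} lies in $\cP_I(\cE_G+\cE_p,N+b)$. Hence
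\[
 \chi D\hat p\in\cP_I\big(\cE_0\extcup(\cE_G+\cE_p),N+b\big).
\]
This index set has no element over $z=0$, and $\cE_p$ contains it together with $(0,0)$. So $\hat p\in\cP_I(\cE_p,N+b)$ by the definition of $\cP_I$. Using this in \eqref{EqT3}, we get in the same way
\[
 \chi D\hat h\in\cP_I\big(\cE_0\extcup((\cE_G+\cE_I)\cup2\cE_p),N+b\big).
\]
This index set has one element over $z=0$, while $\cE_I$ has two. So $\hat h\in\cP_I(\cE_I,N+b)$, which closes the induction.

\emph{Timelike infinity.} We use \eqref{EqSplit}. We know that $\hat\phi_m\in\cP_+(\mathbf0)\subset\cP_+(\cE_+)$. Near $\scri$, the operator $D$ maps $\cP_I(\cE_I)$ to $\cP_I(\cE_I^\flat)$, and so does multiplication by $r^{-1}$. By \eqref{EqBoxScri} and the previous step,
\[
 (\rho^2\sigma)^{-1}F\in\cP_I(\cE_I^\flat).
\]
Suppose that $\hat h\in\cP_+(\cE_+,N-1)$ for some $N\ge1$. Then $\sigma\hat a\in\rho_+\cA\cap\cP_+(\cE_++1,N)$. As $2\cE_++1\subset\cE_+$, the products \eqref{EqMono} lie in $\cP_+(2\cE_++1,N)$, and hence so does $(\rho^2\sigma)^{-1}F$. Put
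\[
 Q=P_{2\cE_++1,N},\qquad P=P_{\cE_I^\flat,N},\qquad f=Q(S+3)F.
\]
Then $(\rho^2\sigma)^{-1}f\in\cP_I(\cE_I^\flat)\cap\rho_+^N\cA$. By Lemma~\ref{LemmaCorner}, $f$ satisfies the hypotheses of Lemma~\ref{LemmaPlus}. Therefore
\[
 P(S+1)Q(S+1)\Box^{-1}F\in\rho_I\rho_+^{1+N}\cA.
\]
Since $PQ=P_{\cE_+,N}$, we conclude that $\hat h\in\cP_+(\cE_+,N)$. This closes the last induction.
\end{proof}

\end{document}
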